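\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,mathtools,enumerate}
\usepackage[margin=2.7cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{Lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Ed}{\mathcal{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\begin{document}

\title[Optimal rates for correlated Wishart matrices]{Optimal Wasserstein rates for Gaussian correlated Wishart matrices}
\author{Claude}
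\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to universal constants, the Wasserstein distance between the Gaussian orthogonal ensemble and an $n\times n$ Wishart matrix built from independent Gaussian rows with an arbitrary common covariance. It is the sum of a truncated third moment of the covariance spectrum and an explicit contribution of outlier eigenvalues. No relation between the dimensions is assumed. When the rows are normalized increments of a non-stationary self-similar process, this replaces the upper bounds of Bourguin and Dang by matching upper and lower bounds throughout the central range $0<\alpha\le 3/2$. For $\alpha>5/4$, the rates improve on the known ones even for fractional Brownian motion, and they change abruptly when $n$ crosses the stable rank of the covariance.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec:intro}

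\noindent Wishart matrices are the basic model for sample covariance and Gram matrices. If $\Y$ is an $n\times d$ matrix of independent standard Gaussian variables and $n$ is fixed, then $\Y\Y^T$, centered and normalized, converges as $d\to\infty$ to the Gaussian orthogonal ensemble (GOE). When $n$ grows as well, the approximation holds in total variation exactly when $n^3/d\to0$ \cite{BDER,JL}. We refer to \cite{RR} for the critical window, and to \cite{FK,GO} for approaches by Stein's method.

For correlated entries, Nourdin and Zheng \cite{NZ} bounded the Wasserstein distance to the GOE when the rows of $\Y$ are independent stationary sequences; see also \cite{NPu}. Bourguin and Dang \cite{BD} treated increments of non-stationary self-similar processes. These bounds, like those of Eldan and Mikulincer \cite{EM} and Mikulincer \cite{Mik}, go through the fourth moment of the spectrum of the row covariance. In total variation, and with the diagonal removed, Brennan, Bresler and Huang \cite{BBH} completed the work of \cite{EM} by showing that the threshold for convergence is set by the third moment. For $n=1$, the role of the third cumulant is known from \cite{BBNP,NP}.

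Our aim is to find the exact order of the Wasserstein distance, for all dimensions and every row covariance. Neither the third nor the fourth moment gives the answer in general. We first state the result in the setting of \cite{BD}.

\medskip
Let $X$ be a nonzero centered Gaussian process on $[0,\infty)$, self-similar of index $\beta\in(0,1)$, and put $\phi(y)=\E[X_1X_y]$ for $y\ge1$. We make the following assumptions, in which $0<\alpha\le2\beta$, $\lambda>0$ and $\bar\alpha=\max(\alpha,1)$.
\begin{enumerate}
\item[\textbf{(H.1)}] $\phi(y)=-\lambda(y-1)^\alpha+\psi(y)$, where $\psi$ is twice differentiable on a neighborhood of $[1,\infty)$ and $|\psi''(y)|\le C(1+(y-1)^{\alpha-1})$ for $1<y\le2$. If $\alpha\ge1$, the number
\[
\omega=(\beta\psi(1)-\psi'(1))/\lambda
\]
is zero.
\item[\textbf{(H.2)}] $|\phi'(y)|+y|\phi''(y)|\le Cy^{\bar\alpha-2}$ for $y\ge2$.
\end{enumerate}
These are slightly weaker than the hypotheses of Harnett and Nualart \cite{HN} used in \cite{BD}. In particular, for $\alpha<1$ those papers require decay $y^{-\nu}$ with $\nu>1$ in \textbf{(H.2)}.

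Fix $x>0$ and write $D=\lfloor dx\rfloor$. Let $\Y$ be the $n\times D$ matrix whose rows are independent copies of $(Y_1,\dots,Y_D)$, where $Y_k=(X_{k+1}-X_k)/\norm{X_{k+1}-X_k}_{L^2}$. Let $\Sigma=(\delta_{kl})$ be the covariance matrix of a row, and set
\[
\kappa=\frac{\tr\Sigma^3}{(\tr\Sigma^2)^{3/2}},\qquad n_c=\frac{\tr\Sigma^2}{\norm{\Sigma}_{\op}^2}.
\]
The number $n_c$ is the stable rank of $\Sigma$. With $a(m)=\frac12(|m+1|^\alpha+|m-1|^\alpha-2|m|^\alpha)$, let
\[
N_d=\sqrt d,\quad \sigma^2=x\sum_{m\in\mathbb Z}a(m)^2\quad(\alpha<\tfrac32),\qquad\qquad N_d=\sqrt{d\ln d},\quad\sigma^2=\frac{9x}{32}\quad(\alpha=\tfrac32).
\]
Throughout, $Z$ is an $n\times n$ GOE matrix, with variance $1$ off the diagonal and $2$ on it. The matrices to be compared are
\[
\W_{n,D}=\frac{\Y\Y^T-DI}{N_d},\qquad \G_n=\sigma_dZ,\qquad \Z_n=\sigma Z,\qquad\text{where }\sigma_d^2=\frac{\tr\Sigma^2}{N_d^2}.
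\]
Thus $\G_n$ has the same covariance as $\W_{n,D}$, and $\Z_n$ has the limiting covariance.\footnote{The formula for $\sigma^2$ in \cite[Lemma 5]{BD} has an extra factor $\frac12$. The case of Brownian motion shows that it should be removed.} We write $d_W$ and $d_2$ for the Wasserstein distances of orders $1$ and $2$ in the Hilbert--Schmidt norm, and $f\asymp g$ when $f/g$ is bounded above and below by positive constants.

\begin{theorem}\label{thm:model}
Let $0<\alpha\le\frac32$. The following estimates hold for all $n\ge1$ and $d\ge d_0$, where $d_0$ and the implied constants depend only on $x$ and the law of $X$. First,
\begin{equation}\label{eq:split}
d_W(\W_{n,D},\Z_n)\asymp d_W(\W_{n,D},\G_n)+n|\sigma_d^2-\sigma^2|.
\end{equation}
\begin{enumerate}[\rm(i)]
\item If $\alpha\le\frac54$, then $d_W(\W_{n,D},\G_n)\asymp\min(n^{3/2}d^{-1/2},n)$ and
\[
d_W(\W_{n,D},\Z_n)\asymp \min(n^{3/2}d^{-1/2},n)+|\omega|\,nd^{\alpha-1}.
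\]
\item If $\frac54<\alpha\le\frac32$, then
\[
d_W(\W_{n,D},\G_n)\asymp \min(n,n_c)^{3/2}\kappa+\Big(1-\frac{n_c}{n}\Big)_+^2\,\Omega,
\qquad
\kappa\asymp\begin{cases}d^{-1/2}&\text{if }\alpha<\frac43,\\ d^{-1/2}\ln d&\text{if }\alpha=\frac43,\\ d^{3\alpha-9/2}&\text{if }\frac43<\alpha<\frac32,\\ (\ln d)^{-3/2}&\text{if }\alpha=\frac32.\end{cases}
\]
Here, with the constant $\chi$ of Lemma \ref{lem:variance}, we have for $\alpha<\frac32$
\[
n_c\asymp d^{3-2\alpha},\qquad \Omega=n\min\Big(1,\frac nd\Big)^{\frac{3-2\alpha}{4\alpha-4}},\qquad \sigma_d^2-\sigma^2=(\chi+o(1))d^{2\alpha-3},
\]
and for $\alpha=\frac32$
\[
n_c\asymp\ln d,\qquad \Omega=n\min\Big(1,\frac{\ln(2+n/\ln d)}{\ln d}\Big)^{1/2},\qquad \sigma_d^2-\sigma^2=\frac{\chi+o(1)}{\ln d}.
\]
\end{enumerate}
The same estimates hold for $d_2$.
\end{theorem}

\begin{remark}
The bound in \cite[Theorem 1]{BD} is $C(n^{3/2}r+nd^{2\alpha-3}+nd^{-1})$. There $r$ exceeds $d^{-1/2}$ in three cases: it equals $d^{(2\alpha-3)/(18-4\alpha)}$ if $\alpha<1$ and $\alpha+\nu<2$, it equals $d^{-1/2}(\ln d)^{3/2}$ if $\alpha=\frac54$, and it equals $d^{2\alpha-3}$ if $\frac54<\alpha<\frac32$. The last two are also the rates of \cite{NZ} for fractional Brownian motion. Part (i) removes the loss in the first two cases. By (i) and (ii), when $\omega=0$ we have $d_W(\W_{n,D},\Z_n)\to0$ \emph{if and only if} $n$ is negligible compared with
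\[
d^{1/3}\ \ (\alpha<\tfrac43),\qquad d^{1/3}(\ln d)^{-2/3}\ \ (\alpha=\tfrac43),\qquad d^{3-2\alpha}\ \ (\tfrac43<\alpha<\tfrac32),\qquad \ln d\ \ (\alpha=\tfrac32).
\]
The sufficient conditions in \cite{BD} are $n=o(d^{2(3-2\alpha)/3})$ for $\frac54<\alpha<\frac32$ and $n=o((\ln d)^{2/3})$ for $\alpha=\frac32$.
\end{remark}

\begin{remark}
The third moment bound $d_W(\W_{n,D},\G_n)\le Cn^{3/2}\kappa$, which \cite{BBH,NP} might suggest, is false in general. For $\alpha>\frac43$, this distance is bounded for $n\le n_c$, but it is of order $\sqrt n$ at $n=\lceil2n_c\rceil$, where $n^{3/2}\kappa$ is still bounded.
\end{remark}

\begin{example}\label{ex:classical}
Fractional and sub-fractional Brownian motions ($\alpha=2H$) and bi-fractional Brownian motions ($\alpha=2HK$) satisfy our hypotheses with $\omega=0$; see \cite[Sections 3 and 4]{HN}. For $\frac54<\alpha<\frac32$ they all have $\chi<0$, by Remark \ref{rem:chi}. Hence, for these processes and $n\le n_c$,
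\[
d_W(\W_{n,D},\Z_n)\asymp\begin{cases}n^{3/2}d^{-1/2}&\text{if }0<\alpha\le\frac54,\\ n^{3/2}\kappa+nd^{2\alpha-3}&\text{if }\frac54<\alpha<\frac32.\end{cases}
\]
\end{example}

\begin{example}
Let $X_t=B^H_t+B_{t^{2H}}$, where $B^H$ is a fractional Brownian motion with $\frac14<H<\frac12$ and $B$ is an independent Brownian motion. Then $\alpha=2H$, $\lambda=\frac12$ and $\psi(y)=\frac12(3+y^\alpha)$. The hypotheses of \cite{HN} hold with $\nu=2-\alpha$, and $\omega=\alpha$. For fixed $n$, the distance to $\Z_n$ is therefore of order $d^{\alpha-1}$, which is much larger than $d^{-1/2}$. So the term $|\omega|nd^{\alpha-1}$ has to be added to the bound in \cite[Theorem 1]{BD}.
\end{example}

\noindent Theorem \ref{thm:model} follows from a result that needs no hypothesis on the covariance. Let $\Sigma$ now be any nonzero positive semidefinite $D\times D$ matrix, with eigenvalues $\ell_1\ge\dots\ge\ell_D$, and let $\Y$ have $n$ independent $N(0,\Sigma)$ rows. Put
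\[
W=\frac{\Y\Y^T-(\tr\Sigma)I}{\sqrt{\tr\Sigma^2}},\qquad w_k=\frac{\ell_k}{\sqrt{\tr\Sigma^2}},\qquad\theta_k=\sqrt n\,w_k,
\]
and define a bulk term and an edge term by
\[
\B=\sum_k\min(\theta_k^2,\theta_k^3),\qquad
\Ed=\Big(n\sum_{k:\,\theta_k>1}\big(\theta_k+\theta_k^{-1}-2\big)^2\Big)^{1/2}.
\]

\begin{theorem}\label{thm:general}
There are universal constants $c,C>0$ such that, for all $n$, $D$ and $\Sigma$,
\begin{equation}\label{eq:main}
\max(c\B,\ \Ed-C\B)\le d_W(W,Z)\le d_2(W,Z)\le\Ed+C\B.
\end{equation}
Moreover, for every $\rho\ge0$, with universal implied constants,
\begin{equation}\label{eq:rho}
d_W(W,\rho Z)\asymp d_2(W,\rho Z)\asymp\B+\Ed+n|\rho-1|.
\end{equation}
\end{theorem}

\noindent Since $\theta_1^2=n/n_c$, the distance from $W$ to $Z$ has order exactly $n^{3/2}\kappa$ whenever $n\le n_c$. The edge term reflects the transition of Baik, Ben Arous and P\'ech\'e \cite{BBP,FP}: a weight with $\theta_k>1$ moves an eigenvalue from $2\sqrt n$ to about $(\theta_k+\theta_k^{-1})\sqrt n$. When this term dominates, \eqref{eq:main} also gives the sharp constant. We do not determine the sharp constant of the bulk term, and we do not consider the Rosenblatt approximation for $\alpha>\frac32$.

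Section \ref{sec:prelim} states the known results that we use. Section \ref{sec:proofs} proves the two theorems from lemmas that are established in Section \ref{sec:lemmas}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Distances between random matrices}
We write $|\cdot|$ for Euclidean and Hilbert--Schmidt norms, $\langle M,M'\rangle=\tr(MM')$ for symmetric matrices, and $\norm{F}_p=(\E|F|^p)^{1/p}$. The distances $d_W(F,F')$ and $d_2(F,F')$ are the infima of $\norm{F-F'}_1$ and $\norm{F-F'}_2$ over all couplings. Equivalently, $d_W$ is the supremum of $\E\varphi(F)-\E\varphi(F')$ over $1$-Lipschitz $\varphi$. Adding the same independent matrix to $F$ and $F'$ increases neither distance.

Let $\mu(M)=(\mu_1(M)\ge\mu_2(M)\ge\cdots)$ be the vector of eigenvalues of $M$. The map $\mu$ is $1$-Lipschitz by the Hoffman--Wielandt inequality. If $F$ and $F'$ are defined on one probability space and each has an orthogonally invariant law, then
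\begin{equation}\label{eq:HW}
|\E\mu(F)-\E\mu(F')|\le d_W(F,F')\le d_2(F,F')\le\norm{\mu(F)-\mu(F')}_2 .
\end{equation}
For the last inequality, conjugate both diagonal matrices of eigenvalues by the same independent Haar orthogonal matrix.

\begin{prop}[{\cite[Proposition 3.1]{LNP}}]\label{prop:LNP}
Let $F$ be a centered random vector with Stein kernel $\tau$, that is, $\E[F\varphi(F)]=\E[\tau(F)\nabla\varphi(F)]$ for smooth test functions $\varphi$. Then the $d_2$ distance from $F$ to a standard Gaussian vector is at most $\norm{\tau(F)-\mathrm{Id}}_2$.
\end{prop}

\subsection{Gaussian matrices}
The matrix $Z/\sqrt2$ is a standard Gaussian vector in the space of symmetric matrices. By the Poincar\'e inequality, $1$-Lipschitz functions of $Z$ have variance at most $2$. We recall from \cite[Section II]{DS} that $\E\mu_1(Z)\le2\sqrt n$, and that the extreme singular values of an $N\times k$ standard Gaussian matrix $G$, $N\ge k$, have expectations in $[\sqrt N-\sqrt k,\sqrt N+\sqrt k]$. Gaussian concentration then gives
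\begin{equation}\label{eq:GG}
\E\norm{G^TG-NI}_{\op}^2\le CNk .
\end{equation}
We use the Sudakov--Fernique inequality in the form of \cite[Theorem 2.2.3]{AT}: of two bounded Gaussian processes with the same mean function, the one whose increments have larger variances has the larger expected supremum.

\begin{prop}\label{prop:GUE}
Merge the eigenvalues of independent GOE matrices of sizes $n$ and $n+1$, order them, and keep those of even rank. The number of retained points in an interval $J$ is distributed as a sum of independent Bernoulli variables. Its mean differs from $\frac1{2\pi}\int_J\sqrt{(4n-y^2)_+}\,dy$ by at most a universal constant.
\end{prop}

\noindent Indeed, the retained points have the law of the spectrum of the Gaussian unitary ensemble of size $n$ \cite{FR}. For that ensemble the two assertions are proved in \cite{HKPV} and \cite{GT}. Dallaporta \cite{Dal} used the same facts to bound variances of eigenvalues.

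Finally, diagonalizing $\Sigma$ allows us to take
\[
W=\sum_kw_k\xi_k,\qquad \xi_k=g_kg_k^T-I,
\]
where the $g_k$ are independent $N(0,I_n)$ vectors, independent of $Z$. Note that $\sum_k\theta_k^2=n$ and $\E\xi_k^2=\E W^2=\E Z^2=(n+1)I$.

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:general}}
All constants in this subsection are universal. Steps 1 and 2 prove that
\begin{equation}\label{eq:sandwich}
\Ed-C\B\le d_W(W,Z)\le d_2(W,Z)\le\Ed+C\B .
\end{equation}
Since $\Ed\le n$ and $d_2(W,Z)\le2n$, we may assume in these two steps that $\B\le n/64$.

\step{Step 1: Reduction to a spiked GOE matrix.}
As in \cite{BBH}, we use the smallest weights to produce a Gaussian component. Let $\eta=2\B/n$, and divide the indices into
\[
J_1=\{k:\theta_k\le\eta\},\qquad J_2=\{k:\eta<\theta_k\le\tfrac14\},\qquad \{k:\theta_k>\tfrac14\}=\{1,\dots,m\}.
\]
The definition of $\B$ gives $\sum_{k\notin J_1}\theta_k^2\le\B/\eta=n/2$, so that $s^2:=\sum_{J_1}w_k^2\ge\frac12$. It also gives
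\begin{equation}\label{eq:large}
\sum_{k\le m}\theta_k^2\le4\B,\qquad\sum_{k\le m}\theta_k\le16\B,\qquad m\le64\B\le n.
\end{equation}
Lemma \ref{lem:stein}, with the conditional expectation removed by Jensen's inequality, yields
\[
d_2\Big(\sum_{J_1}w_k\xi_k,\,sZ\Big)\le\frac2s\Big(n\sum_{J_1}\theta_k^4\Big)^{1/2}\le\frac2s\sqrt{n\eta\B}\le4\B .
\]

For $J_2$ it is essential to keep the conditional expectation. Let $F=\sum_{J_2}w_k\xi_k+sZ$ and $v^2=\sum_{k>m}w_k^2\ge\frac12$. For $k\in J_2$, we condition further on $(g_j)_{j\ne k}$ and apply Lemma \ref{lem:overlap} with $u=w_k/s$:
\[
\norm{\E[\xi_k\mid F]}_2\le\norm{\E[\xi_k\mid Z+ug_kg_k^T]}_2\le Cnw_k .
\]
Lemma \ref{lem:stein} now gives $d_2(F,vZ)\le Cn^{3/2}\sum_{J_2}w_k^3\le C\B$.

Let $P=\sum_{k\le m}w_kg_kg_k^T$. We have shown that $W$ is within $C\B$ of $vZ+P-\sum_{k\le m}w_kI$ for $d_2$. By \eqref{eq:large}, both $(1-v)\norm Z_2\le\sqrt2\sum_{k\le m}\theta_k^2$ and $|\sum_{k\le m}w_kI|=\sum_{k\le m}\theta_k$ are at most $C\B$. Hence
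\begin{equation}\label{eq:reduction}
d_2(W,Z+P)\le C\B .
\end{equation}

\step{Step 2: Displacement of the eigenvalues.}
For $k>m$ we have $\mu_k(Z)\le\mu_k(Z+P)\le\mu_{k-m}(Z)$, because $P$ is positive semidefinite of rank at most $m$. The Cauchy--Schwarz inequality and Lemma \ref{lem:gaps} give
\[
\E\sum_{k>m}(\mu_k(Z+P)-\mu_k(Z))^2\le m^2\,\E\sum_{i<n}(\mu_i(Z)-\mu_{i+1}(Z))^2\le Cm^2 .
\]
Define the $1$-Lipschitz function $\varrho$ by $\varrho(\theta)=2$ for $\theta\le1$ and $\varrho(\theta)=\theta+\theta^{-1}$ for $\theta>1$. Let $G$ have columns $g_1,\dots,g_m$, and let $\Lambda=\operatorname{diag}(w_1,\dots,w_m)$. The $m$ largest eigenvalues of $P$ are those of $\Lambda^{1/2}G^TG\Lambda^{1/2}$. Therefore $|\mu_k(P)-\sqrt n\theta_k|\le w_k\norm{G^TG-nI}_{\op}$ for $k\le m$. Applying Lemma \ref{lem:spikes} conditionally on $P$, and also to the zero matrix, and using \eqref{eq:GG}, we get
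\[
\norm{\mu_k(Z+P)-\mu_k(Z)-\sqrt n(\varrho(\theta_k)-2)}_2\le C(1+\theta_k)\sqrt m,\qquad k\le m .
\]
Let $\zeta\in\R^n$ have coordinates $\sqrt n(\varrho(\theta_k)-2)$ for $k\le m$ and $0$ otherwise, so that $|\zeta|=\Ed$. Summing the last two displays and using \eqref{eq:large}, we find
\[
\norm{\mu(Z+P)-\mu(Z)-\zeta}_2^2\le Cm\Big(m+\sum_{k\le m}\theta_k^2\Big)\le C\B^2 .
\]
Together with \eqref{eq:HW} and \eqref{eq:reduction}, this proves \eqref{eq:sandwich}.

\step{Step 3: Lower bound by the bulk term.}
Write $d_W$ and $d_2$ for the distances between $W$ and $Z$. Lemmas \ref{lem:convex} and \ref{lem:trunc} give $\B^2\le Cd_Wd_2$, and \eqref{eq:sandwich} gives $d_2\le d_W+C\B$. It follows that $d_W\ge c\B$, which completes the proof of \eqref{eq:main}. In particular, $d_W\asymp d_2\asymp\B+\Ed$.

\step{Step 4: Changing the variance.}
Put $V=n|\rho-1|$, and now write $d_W,d_2$ for the distances between $W$ and $\rho Z$. Since $d_2(Z,\rho Z)\le\sqrt2V$, the triangle inequality gives
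\[
d_2\le C(\B+\Ed+V)\le C'(d_W+V).
\]
So \eqref{eq:rho} follows once we show $V\le Cd_W$. If $\rho\le2$, Lemma \ref{lem:trunc} with $f(y)=y^2/2$ gives $V^2\le Cd_Wd_2\le Cd_W(d_W+V)$, as required. If $\rho>2$, we use $\E|Z|^4\le3\norm Z_2^4$, which implies $\E|Z|\ge\norm Z_2/\sqrt3$. Then $d_W\ge\rho\,\E|Z|-\E|W|\ge(\rho/\sqrt3-1)n\ge cV$. \qed

\subsection{Proof of Theorem \ref{thm:model}}
Constants may now depend on $x$ and the law of $X$. We have $\W_{n,D}=\sigma_dW$, and $\sigma_d\to\sigma>0$ by Lemma \ref{lem:variance}. Hence \eqref{eq:rho} gives \eqref{eq:split} and $d_W(\W_{n,D},\G_n)\asymp\B+\Ed$, and likewise for $d_2$. Lemma \ref{lem:variance} also gives the expansions of $\sigma_d^2-\sigma^2$ in (ii), and shows for $\alpha\le\frac54$ that
\[
|\sigma_d^2-\sigma^2|+d^{-1/2}\asymp|\omega|d^{\alpha-1}+d^{-1/2}.
\]
It remains to evaluate $\B+\Ed$. The indices with $\theta_k^2\le n/(2D)$ contribute at most $n/2$ to $\sum_k\theta_k^2=n$. Consequently,
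\begin{equation}\label{eq:Bbounds}
c\min(n^{3/2}d^{-1/2},n)\le\B\le\min(n^{3/2}\kappa,n).
\end{equation}

\step{Case 1 ($\alpha\le1$).}
Lemma \ref{lem:spectrum} and $\tr\Sigma^2\ge D$ give $\theta_1\le C\sqrt{n/d}$. Both $\B$ and $\Ed$ are at most $n\min(\theta_1,1)$, so (i) follows from \eqref{eq:Bbounds}.

\step{Case 2 ($1<\alpha\le\frac32$).}
Put $p=\alpha-1$ and $S(y)=\sum_{1\le j\le y}j^{-2p}$. By Lemma \ref{lem:spectrum},
\begin{equation}\label{eq:theta}
\theta_j\le C\theta_1j^{-p}\quad(j\le D),\qquad\theta_j\ge c\theta_1j^{-p}\quad(j\le cD).
\end{equation}
Thus $n_c\asymp S(D)$ and $\kappa\asymp S(D)^{-3/2}\sum_{j\le D}j^{-3p}$. This gives the stated orders of $n_c$ and $\kappa$, also for $1<\alpha\le\frac54$. Define $\Omega$ in that range by the same formula as in (ii). We claim that
\begin{equation}\label{eq:edge}
\Ed\asymp(1-n_c/n)_+^2\,\Omega .
\end{equation}
Both sides vanish if $n\le n_c$. If $n_c<n\le2n_c$, only boundedly many $\theta_j$ exceed $1$, so $\Ed\asymp\sqrt n(\theta_1-1)^2$. In this range $\Omega\asymp\sqrt n$ and $\theta_1-1\asymp1-n_c/n$, and \eqref{eq:edge} holds. If $n>2n_c$, set $j_*=\min(\theta_1^{1/p},D)$. By \eqref{eq:theta}, $\theta_j>1$ forces $j\le Cj_*$, while $\theta_j\ge\sqrt2$ for $j\le\max(1,cj_*)$. Hence
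\[
\Ed^2\asymp n\theta_1^2S(j_*)\asymp n^2\,\frac{S(j_*)}{S(D)}\asymp\Omega^2 .
\]
In the last step we used $\theta_1^{1/p}\asymp d(n/d)^{1/(2p)}$ for $p<\frac12$, and $\theta_1^2\asymp n/\ln d$ for $p=\frac12$. This proves \eqref{eq:edge}.

If $\alpha\le\frac54$, then $\kappa\asymp d^{-1/2}$ and $\Omega\le\min(n^{3/2}d^{-1/2},n)$. So (i) follows from \eqref{eq:Bbounds} and \eqref{eq:edge}.

Let $\alpha>\frac54$, that is, $4p>1$. For $n\le2n_c$ we have $\B\asymp n^{3/2}\kappa$, and (ii) follows from \eqref{eq:edge}. For $n>2n_c$ we have $n_c^{3/2}\kappa=\sum_j(\theta_j/\theta_1)^3\le\B$. Moreover, by the Cauchy--Schwarz inequality,
\[
\B^2\le n\sum_j\min(\theta_j^2,\theta_j^4)\le Cn\Big(\theta_1^2S(j_*)+\theta_1^4\sum_{j_*<j\le D}j^{-4p}\Big)\le Cn\theta_1^2S(j_*)\le C\Ed^2,
\]
since $\theta_1^2=j_*^{2p}$ whenever $j_*<D$. So both sides of the estimate in (ii) have order $\Ed$. \qed

\section{Technical Lemmas}\label{sec:lemmas}

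\subsection{Lemmas related to the proof of Theorem \ref{thm:general}}
All constants in this subsection are universal. The first lemma is the usual Stein kernel bound for such sums; compare \cite{NZ,Mik}.

\begin{Lemma}\label{lem:stein}
Let $F=\sum_{k\in J}w_k\xi_k+sZ$, where $s\ge0$, and let $v=(s^2+\sum_{k\in J}w_k^2)^{1/2}>0$. Then
\[
d_2(F,vZ)\le\frac{\sqrt{2n}}{v}\norm{M}_2,\qquad\text{where }M=\E\Big[\sum_{k\in J}w_k^2\xi_k\Bigm|F\Big].
\]
\end{Lemma}

\begin{proof}
Let $H$ be symmetric. Gaussian integration by parts gives
\[
\E[\langle\xi_k,H\rangle\varphi(F)]=2w_k\E[g_k^TH\nabla\varphi(F)g_k],\qquad\E[\langle Z,H\rangle\varphi(F)]=2s\,\E\langle H,\nabla\varphi(F)\rangle .
\]
Hence $\E[\langle F,H\rangle\varphi(F)]=\E\langle2v^2H+MH+HM,\nabla\varphi(F)\rangle$. So $F/(\sqrt2v)$ has the Stein kernel $H\mapsto H+(MH+HM)/(2v^2)$. On symmetric matrices, the operator $H\mapsto\frac12(MH+HM)$ has eigenvalues $\frac12(\mu_i(M)+\mu_j(M))$, $i\le j$. Their squares sum to at most $n|M|^2$, and Proposition \ref{prop:LNP} concludes the proof.
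\end{proof}

\noindent The next lemma says that a weak spike is hard to estimate through GOE noise. Its proof combines posterior sampling with integration by parts, a standard technique for spiked models; see for instance \cite{EKJ}.

\begin{Lemma}\label{lem:overlap}
Let $g\sim N(0,I_n)$ be independent of $Z$, let $u\ge0$ satisfy $nu^2\le\frac14$, and put $Y=Z+ugg^T$ and $Q=\E[gg^T\mid Y]$. Then $\norm{Q-I}_2\le Cnu$.
\end{Lemma}

\begin{proof}
Given $Y$, the density of $g$ at $y$ is proportional to
\[
\exp\Big(-\frac{|y|^2}2+\frac u2y^TYy-\frac{u^2}4|y|^4\Big),\qquad\text{where }y^TYy=y^TZy+u(y\cdot g)^2 .
\]
Let $g'$ be a sample from this law, conditionally independent of $g$ given $Y$. Then $g'\sim N(0,I_n)$, and
\[
q:=\E|Q|^2=\E[g^TQg]=\E(g\cdot g')^2 .
\]
Regard $Q$ as a smooth function of $(Z,g)$, and let $\partial_i$ be the derivative in the $i$th coordinate of $g$. Then $\partial_iQ_{ij}$ is $u^2$ times the covariance of $y_iy_j$ and $y_i(y\cdot g)$ under the above density, so it has moments of all orders. Integration by parts in $g$ gives
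\[
q=\E\tr Q+\E\sum_{i,j}g_j\partial_iQ_{ij}=n+u^2\,\E[|g'|^2(g\cdot g')^2]-u^2\,\E|Qg|^2 .
\]
We have $|g'|^2\le2n+(|g'|^2-n)^2/n$, and the last term is bounded in $L^2$. As $\norm{(g\cdot g')^2}_2\le Cn^2$, we obtain
\[
q-n\le u^2(2nq+Cn^2)\le\tfrac12(q-n)+Cn^2u^2 .
\]
Since $q-n=\E|Q-I|^2$, the lemma follows.
\end{proof}

\begin{Lemma}\label{lem:gaps}
We have $\E\sum_{i<n}(\mu_i(Z)-\mu_{i+1}(Z))^2\le C$.
\end{Lemma}

\begin{proof}
For $|y|<2\sqrt n$, let $b(y)=\sqrt{4n-y^2}$ and let $\Delta(y)$ be the distance from $y$ to the spectrum of $Z$. Take $0<r\le\sqrt n$ and $J=(y-r,y+r)$, and let $N$ be the count in Proposition \ref{prop:GUE}. On at least one half of $J$ we have $b\ge b(y)/2$. Hence $\E N\ge crb(y)-C$.

By interlacing with a principal minor, a GOE matrix of size $n+1$ has at most one eigenvalue in $J$ with probability at least $\Pb(\Delta(y)\ge r)$. Therefore
\[
\Pb(\Delta(y)\ge r)^2\le\Pb(N\le1)\le \E e^{1-N}\le e^{1-\E N/2}\le Ce^{-crb(y)} .
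\]
Integrating in $r$ gives $\E\min(\Delta(y),\sqrt n)\le C/b(y)$.

Let $\tilde\mu_i$ be the projection of $\mu_i=\mu_i(Z)$ on $[-2\sqrt n,2\sqrt n]$. The distance to the endpoints of an interval of length $L$ has integral $L^2/4$ over that interval. Applying this to the intervals $(\tilde\mu_{i+1},\tilde\mu_i)$, we get
\[
\E\sum_{i<n}(\tilde\mu_i-\tilde\mu_{i+1})^2\le4\int_{-2\sqrt n}^{2\sqrt n}\E\min(\Delta(y),2\sqrt n)\,dy\le C\int_{-2\sqrt n}^{2\sqrt n}\frac{dy}{b(y)}=C\pi .
\]
The sequence $\mu_i-\tilde\mu_i$ is nonincreasing, so its squared increments sum to at most
\[
\big((\mu_1-2\sqrt n)_++(-\mu_n-2\sqrt n)_+\big)^2 .
\]
This has bounded expectation, because $\E\mu_1\le2\sqrt n$, $\operatorname{Var}\mu_1\le2$, and $-Z$ has the law of $Z$.
\end{proof}

\noindent We next locate the outliers, uniformly in the rank and the strength of the perturbation. The lower bound uses the band form of spiked matrices \cite{BV}, with test vectors in the spirit of \cite{LR}.

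\begin{Lemma}\label{lem:spikes}
Let $P$ be a deterministic positive semidefinite matrix of rank at most $m\le n$. Let $1\le k\le m$ and $\theta=\mu_k(P)/\sqrt n$. Then $\norm{\mu_k(Z+P)-\sqrt n\varrho(\theta)}_2\le C\sqrt m$.
\end{Lemma}

\begin{proof}
The variance is at most $2$, so it suffices to estimate the mean. We may assume that $P$ is diagonal with nonincreasing entries. If $\Pi_j$ is the projection on the first $j$ coordinates, the min-max principle gives
\[
\mu_k(Z+\sqrt n\theta\Pi_k)\le\mu_k(Z+P)\le\mu_1(Z+\sqrt n\theta\Pi_m).
\]
For unit vectors $y,y'$ we have $\E(y^TZy-y'^TZy')^2\le4|y-y'|^2$. With $g\sim N(0,I_n)$, the Sudakov--Fernique inequality yields
\begin{align*}
\E\mu_1(Z+\sqrt n\theta\Pi_m)&\le\E\sup_{|y|=1}\big(2g\cdot y+\sqrt n\theta|\Pi_my|^2\big)\\
&\le2\E|\Pi_mg|+2\E(|g|-\sqrt n)_++\sqrt n\max_{0\le r\le1}\big(2r+\theta(1-r^2)\big).
\end{align*}
The right side is at most $2\sqrt m+2+\sqrt n\varrho(\theta)$.

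For the lower bound let $L=\lfloor\sqrt{n/k}\rfloor$, so that $Lk\le\sqrt{nk}\le n$. Let $G_1$ be the lower left $(n-k)\times k$ block of $Z$. If $L\ge2$, rotate the last $n-k$ coordinates so that $G_1$ becomes $S_1=(G_1^TG_1)^{1/2}$ followed by zero rows. The lower right block is still an independent GOE matrix, so we can repeat this operation inside it. After $L-1$ steps, $\Pi_k$ is unchanged and the upper left $Lk\times Lk$ corner of $Z$ has become block tridiagonal. Its diagonal blocks $Z_j$ are $k\times k$ GOE matrices. Its off-diagonal blocks are $S_j=(G_j^TG_j)^{1/2}$, with $G_j$ standard Gaussian of size $(n-jk)\times k$. Thus
\[
\E\mu_k(Z_j)\ge-2\sqrt k,\qquad\E\mu_k(S_j)\ge\sqrt{n-jk}-\sqrt k\ge\sqrt n-2\sqrt k .
\]
Let $r=1/\max(1,\theta)$, and let $(b_1,\dots,b_L)$ be the positive unit vector proportional to $(r^j)_{j\le L}$. Compress the rotated matrix $Z+\sqrt n\theta\Pi_k$ to the $k$-dimensional space of vectors $(b_1y,\dots,b_Ly,0)$, $y\in\R^k$. The result is $\sqrt n\theta b_1^2I+\sum_jb_j^2Z_j+2\sum_{j<L}b_jb_{j+1}S_j$. Hence
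\[
\E\mu_k(Z+\sqrt n\theta\Pi_k)\ge\sqrt n\Big(\theta b_1^2+2\sum_{j<L}b_jb_{j+1}\Big)-6\sqrt k .
\]
The expression in parentheses equals $\varrho(\theta)-rb_L^2$ if $\theta\ge1$, and is at least $2-2/L$ if $\theta<1$. In both cases it is at least $\varrho(\theta)-2/L$. Since $\sqrt n/L\le2\sqrt k$, the proof is complete.
\end{proof}

\noindent To detect the bulk term we use a linear statistic to which every weight contributes with the same sign.

\begin{Lemma}\label{lem:convex}
If $f'(y)=\sqrt{n+y^2}$, then $\E\tr f(W)-\E\tr f(Z)\ge cn\B$.
\end{Lemma}

\begin{proof}
For $0\le t<1$ let $M=tW+\sqrt{1-t^2}Z$, and let $\dot M$ be its derivative in $t$. Let $u_l$ be orthonormal eigenvectors of $M$, with eigenvalues $\mu_l$. For a function $h$, write $h_{ijl}$ for its second divided difference at $\mu_i,\mu_j,\mu_l$. We claim that, for $h=f'$,
\begin{equation}\label{eq:identity}
\E\tr\big(h(M)\dot M\big)=t^2\sum_kw_k^3\,\E\sum_l(u_l\cdot g_k)^2\Big(\sum_{i,j}h_{ijl}+2\sum_ih_{ill}+\sum_ih_{iil}+4h_{lll}\Big).
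\end{equation}

We first prove this for $h(y)=(y-z)^{-1}$ with $z\notin\R$. Put $R=h(M)$ and $N=R\tr R+R^2$. Fix $k$ and write $g=g_k$. The derivative of $R$ in the $i$th coordinate of $g$ is $\partial_iR=-tw_kR(e_ig^T+ge_i^T)R$. Applying the formula $\E\tr(U\xi_k)=\E\sum_i((\partial_iU)g)_i$ to $U=R$ and to $U=N$ gives
\begin{align*}
\E\tr(R\xi_k)&=-tw_k\,\E[g^TNg],\\
\E\tr(N\xi_k)&=-tw_k\,\E\big[(\tr R)^2g^TRg+2(\tr R)g^TR^2g+(\tr R^2)g^TRg+4g^TR^3g\big].
\end{align*}
Integration by parts in $Z$ gives $\E\tr(RZ)=-\sqrt{1-t^2}\,\E\tr N$. Since $\sum_kw_k^2=1$, it follows that $\E\tr(R\dot M)=-t\sum_kw_k^2\,\E\tr(N\xi_k)$. This is \eqref{eq:identity}, because here $h_{ijl}=h(\mu_i)h(\mu_j)h(\mu_l)$.

Both sides of \eqref{eq:identity} are linear in $h$ and vanish for constant $h$. By partial fractions, \eqref{eq:identity} therefore holds for the integrand in
\[
\sqrt{n+y^2}=\frac2\pi\int_0^\infty\Big(1-\frac{r^2}{y^2+n+r^2}\Big)dr .
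\]
This integrand is nonnegative, and its second derivative in $y$ is bounded in absolute value by $C/(n+r^2)$. Fubini's theorem proves the claim.

From now on $h(y)=\sqrt{n+y^2}$. If $\mu_i=\sqrt n\sinh s_i$, the first divided differences of $h$ are $\tanh\frac{s_i+s_j}2$. Taking one more difference and using the convexity of $\ln\cosh$, we obtain
\[
h_{ijl}=\frac1{2\sqrt n\cosh\frac{s_i+s_j}2\cosh\frac{s_j+s_l}2\cosh\frac{s_i+s_l}2}\ge\frac n{2h(\mu_i)h(\mu_j)h(\mu_l)} .
\]
All terms in \eqref{eq:identity} are thus nonnegative. We keep the first sum and apply Jensen's inequality to $y\mapsto(n+y)^{-1/2}$. With $\hat g_k=g_k/|g_k|$, this gives
\begin{align*}
\frac d{dt}\E\tr f(M)&\ge\frac{t^2n}2\sum_kw_k^3\,\E\Big[\big(\tr h(M)^{-1}\big)^2g_k^Th(M)^{-1}g_k\Big]\\
&\ge\frac{t^2n}2\sum_kw_k^3\,\E\Big[\frac{n^2}{n+|M|^2/n}\cdot\frac{|g_k|^2}{(n+|M\hat g_k|^2)^{1/2}}\Big].
\end{align*}
We have $\E|M|^2\le2n^2$. As $M-tw_k\xi_k$ is centered and independent of $g_k$, we also have
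\[
\E|M\hat g_k|^2\le w_k^2\,\E(|g_k|^2-1)^2+n+1\le2n(1+\theta_k^2).
\]
Finally, $\Pb(|g_k|^2\ge n/2)\ge\frac1{12}$ by the Paley--Zygmund inequality. By Markov's inequality, the three bounds $|g_k|^2\ge n/2$, $|M|^2\le Cn^2$ and $|M\hat g_k|^2\le Cn(1+\theta_k^2)$ hold together with probability at least $\frac1{24}$. Therefore
\[
\frac d{dt}\E\tr f(M)\ge ct^2n\sum_k\frac{\theta_k^3}{1+\theta_k}\ge\frac c2\,t^2n\B .
\]
Integrating over $t\in(0,1)$ proves the lemma.
\end{proof}

\noindent The statistic of Lemma \ref{lem:convex} is not Lipschitz. The following estimate relates it to $d_W$.

\begin{Lemma}\label{lem:trunc}
Let $0\le\rho\le2$, and let $f\in C^2(\R)$ satisfy $|f'(0)|\le\sqrt n$ and $|f''|\le1$. Then
\[
|\E\tr f(W)-\E\tr f(\rho Z)|\le Cn\sqrt{d_W(W,\rho Z)\,d_2(W,\rho Z)} .
\]
\end{Lemma}

\begin{proof}
Write $d_W,d_2$ for the two distances. For $L>0$, split $f=f_1+f_2$, where $f_1'$ is the projection of $f'$ on $[-L\sqrt n,L\sqrt n]$. The gradient of $\tr f_i$ at $M$ is $f_i'(M)$, so $\tr f_1$ is $Ln$-Lipschitz. The function $f_2'$ is $1$-Lipschitz, and hence so is $M\mapsto|f_2'(M)|$. Under any coupling,
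\[
|\tr f_2(W)-\tr f_2(\rho Z)|\le|W-\rho Z|\,\big(|f_2'(\rho Z)|+|W-\rho Z|\big).
\]
From $|f_2'|\le(f')^2/(L\sqrt n)$ and $\E\tr Z^4\le Cn^3$ we get $\norm{f_2'(\rho Z)}_2\le Cn/L$. Thus
\[
|\E\tr f(W)-\E\tr f(\rho Z)|\le Ln\,d_W+Cn\,d_2/L+d_2^2 .
\]
The entries of $W$ and $Z$ have bounded fourth moments, so $\norm W_4+\norm Z_4\le Cn$. H\"older's inequality, applied under an optimal coupling for $d_W$, gives $d_2^3\le\norm{W-\rho Z}_1\norm{W-\rho Z}_4^2\le Cn^2d_W$. Hence $d_2^2\le Cn\sqrt{d_Wd_2}$. It remains to optimize over $L$.
\end{proof}

\subsection{Lemmas related to the proof of Theorem \ref{thm:model}}
Here $0<\alpha\le\frac32$, and constants depend on $x$ and the law of $X$. Put $\gamma=\beta-\alpha/2\ge0$ and $c_\alpha=\alpha(\alpha-1)/2$, and let $T=(a(k-l))_{k,l\le D}$. We use the elementary formulas
\[
a(l-k)=c_\alpha\int_k^{k+1}\!\!\int_l^{l+1}(t-s)^{\alpha-2}\,dt\,ds\quad(k<l),\qquad a(m)=c_\alpha m^{\alpha-2}+O(m^{\alpha-4})\quad(m\ge1).
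\]
For $0<s<t$ and $y=t/s$, define
\[
\Gamma(s,t)=\frac{\partial_s\partial_t\E[X_sX_t]}{2\lambda(st)^\gamma}=\frac{s^{\alpha-2}y^{-\gamma}}{2\lambda}\big((2\beta-1)\phi'(y)-y\phi''(y)\big).
\]
This kernel is homogeneous of degree $\alpha-2$. The next lemma is a uniform version of covariance estimates in \cite{HN}.

\begin{Lemma}\label{lem:corr}
Let $v_k=\E(X_{k+1}-X_k)^2/(2\lambda k^{2\gamma})$. For $1\le k<l$,
\[
v_k=1+\omega k^{\alpha-1}+O(k^{\bar\alpha-2}),\qquad\delta_{kl}=\frac{a(l-k)}{\sqrt{v_kv_l}}+O(l^{\bar\alpha-2}).
\]
If $\alpha\ge1$, then $\delta_{kl}=a(l-k)+O(l^{\alpha-2})$.
\end{Lemma}

\begin{proof}
The first estimate follows by Taylor expansion from \textbf{(H.1)} and
\[
v_k=1+\frac{k^\alpha}{2\lambda}\Big(\psi(1)\big(1+(1+1/k)^{2\beta}\big)-2\psi(1+1/k)\Big).
\]
In particular $v_k\to1$. Each $v_k$ is positive, since $X_k$ and $X_{k+1}$ have different variances. Next, using \textbf{(H.1)} for $t\le2s$ and \textbf{(H.2)} for $t>2s$, we have
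\[
|\Gamma(s,t)-c_\alpha(t-s)^{\alpha-2}|\le C\big(t^{\bar\alpha-2}+t^{-1}(t-s)^{\alpha-1}\big),\qquad1\le s<t .
\]
We insert this into
\begin{equation}\label{eq:cell}
\sqrt{v_kv_l}\,\delta_{kl}=\int_k^{k+1}\!\!\int_l^{l+1}\Big(\frac{st}{kl}\Big)^\gamma\Gamma(s,t)\,dt\,ds .
\end{equation}
As $(st/kl)^\gamma=1+O(1/k)$, the right side equals $a(l-k)(1+O(1/k))+O(l^{\bar\alpha-2})$. Both estimates for $\delta_{kl}$ now follow from
\[
k^{\bar\alpha-2}|a(l-k)|\le C(k(l-k))^{\bar\alpha-2}\le Cl^{\bar\alpha-2}.\qedhere
\]
\end{proof}

\begin{Lemma}\label{lem:spectrum}
If $\alpha\le1$, then $\ell_1\le C$. If $1<\alpha\le\frac32$, then $\ell_j\le C(D/j)^{\alpha-1}$ for all $j\le D$, and $\ell_j\ge c(D/j)^{\alpha-1}$ for $j\le cD$.
\end{Lemma}

\begin{proof}
For $\alpha\le1$, the sequence $a$ is summable and $|\delta_{kl}|\le C|a(k-l)|+C/(k+l)$. Hilbert's inequality then gives $\ell_1\le C$.

Let $\alpha>1$. By Lemma \ref{lem:corr}, the absolute row sums of $\Sigma$ and the Hilbert--Schmidt norm $|\Sigma-T|$ are at most $CD^{\alpha-1}$. In particular $\ell_1\le CD^{\alpha-1}$. Given $j\le D/2$, cut $\{1,\dots,D\}$ into at most $j$ consecutive intervals of length $L=\lceil D/j\rceil$, the last one possibly shorter. Set $T'_{kl}=a(rL)$ if the indices of the intervals containing $k$ and $l$ differ by $r\ge2$, and $T'_{kl}=0$ otherwise. Then $T'$ has rank at most $j$, and bounding row sums gives
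\[
\norm{T-T'}_{\op}\le C\sum_{m=1}^{2L}m^{\alpha-2}+C\sum_{r\ge2}L^2(rL)^{\alpha-3}\le CL^{\alpha-1}.
\]
By Weyl's inequality and $\alpha-1\le\frac12$,
\[
\ell_{2j}\le\norm{T-T'}_{\op}+j^{-1/2}|\Sigma-T|\le C(D/j)^{\alpha-1}.
\]
The upper bound follows by monotonicity.

For the lower bound, let $q$ be a large integer and suppose that $qj\le D/4$. Choose $qj$ disjoint intervals of length $L=\lfloor D/(2qj)\rfloor$ in $(D/2,D]$. For each such interval $J$ we have $\sum_{k,l\in J}a(k-l)=L^\alpha$. If $q$ is large enough, it follows that
\[
\frac1L\sum_{k,l\in J}\delta_{kl}\ge L^{\alpha-1}-CLD^{\alpha-2}\ge\tfrac12L^{\alpha-1}.
\]
The normalized indicators of these intervals are orthonormal. Ky Fan's principle and the upper bound therefore give
\[
cq^{2-\alpha}j(D/j)^{\alpha-1}\le\sum_{i\le qj}\ell_i\le Cj(D/j)^{\alpha-1}+qj\,\ell_j,
\]
with $c$ and $C$ independent of $q$. Fixing $q$ with $cq^{2-\alpha}\ge2C$ completes the proof.
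\end{proof}

\begin{Lemma}\label{lem:variance}
As $d\to\infty$, the following expansions hold.
\begin{enumerate}[\rm(a)]
\item If $\alpha\le1$ and $A=\sum_{m\ne0}a(m)^2$, which is positive for $\alpha<1$, then
\[
\sigma_d^2-\sigma^2=-\big(2Ax^\alpha/\alpha+o(1)\big)\,\omega\,d^{\alpha-1}+O(d^{-1}\ln d).
\]
\item If $1<\alpha<\frac32$, then $\sigma_d^2-\sigma^2=(\chi+o(1))d^{2\alpha-3}$, where
\[
\chi=x^{2\alpha-2}\Big(\mathcal J-\frac{c_\alpha^2}{(\alpha-1)(3-2\alpha)}\Big),\qquad\mathcal J=2\iint_{0<s<t<1}\big(\Gamma(s,t)^2-c_\alpha^2(t-s)^{2\alpha-4}\big)\,ds\,dt .
\]
\item If $\alpha=\frac32$, then $\sigma_d^2-\sigma^2=(\chi+o(1))/\ln d$, where $\chi=x(\frac9{32}\ln x+\chi_0)$ and $\chi_0$ depends only on the law of $X$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $\alpha\le1$ and $\epsilon_k=v_k^{-1}-1=-\omega k^{\alpha-1}+O(\omega^2k^{2\alpha-2}+k^{-1})$. Both $\sum_m|a(m)|$ and $\sum_m|m|a(m)^2$ are finite, so Lemma \ref{lem:corr} gives
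\begin{align*}
\tr\Sigma^2&=D+\sum_{k\ne l}a(k-l)^2(1+\epsilon_k)(1+\epsilon_l)+O(\ln D)\\
&=D(1+A)+2A\sum_{k\le D}\epsilon_k+O\Big(\sum_{k\le D}\epsilon_k^2+\ln D\Big).
\end{align*}
This proves (a).

Let $\alpha>1$. For $0<s<t<1$ put $k=\lceil Ds\rceil$ and $l=\lceil Dt\rceil$. By \eqref{eq:cell}, homogeneity and Lebesgue's differentiation theorem, $D^{2-\alpha}\delta_{kl}\to\Gamma(s,t)$ for almost all $(s,t)$. By Lemma \ref{lem:corr},
\[
D^{4-2\alpha}|\delta_{kl}^2-a(l-k)^2|\le Ct^{\alpha-2}(t-s)^{\alpha-2},
\]
and the right side is integrable. Dominated convergence gives
\[
\tr\Sigma^2=\tr T^2+(\mathcal J+o(1))D^{2\alpha-2}.
\]
For $\alpha<\frac32$, assertion (b) follows from
\[
D\sum_{m\in\mathbb Z}a(m)^2-\tr T^2=2\sum_{m\ge1}\min(m,D)a(m)^2\sim\frac{c_\alpha^2D^{2\alpha-2}}{(\alpha-1)(3-2\alpha)} .
\]
For $\alpha=\frac32$ we have $a(m)^2=\frac9{64m}+O(m^{-3})$. Hence $D^{-1}\tr T^2-\frac9{32}\ln D$ converges, which proves (c).
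\end{proof}

\begin{remark}\label{rem:chi}
In (b), $\chi<0$ whenever $|\Gamma(s,t)|\le c_\alpha(t-s)^{\alpha-2}$. For fractional Brownian motion this holds with equality. For sub-fractional Brownian motion it holds because $\Gamma(s,t)=c_\alpha((t-s)^{\alpha-2}-(t+s)^{\alpha-2})$. For bi-fractional Brownian motion, with $H<1$ and $K\le1$,
\[
\Gamma(s,1)=c_\alpha(1-s)^{\alpha-2}-\alpha(H-HK)s^{2H-1}(1+s^{2H})^{K-2}.
\]
If $\frac54<\alpha<\frac32$, the condition follows from
\[
(H-HK)s^{2H-1}(1-s)^{2-\alpha}\le\tfrac38s^{1/4}(1-s)^{1/2}\le\tfrac14<\alpha-1 .
\]
This justifies Example \ref{ex:classical}. If $\chi=0$, the two-sided estimate \eqref{eq:split} still holds, but the lemma gives only an upper bound for its last term.
\end{remark}

\end{document}
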